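# Burnside-type quotients of surface groups involve all finite groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $B_g(n,m)$ be the quotient of the genus $g\ge2$ surface group by the $n$-th powers of all curves with at most $m$ double points. Funar and Lochak showed that, for certain $n$, its profinite completion is not virtually prosolvable. We prove that, for each $m$ and all $n$ in a set of density one that is independent of $g$, this completion has a quotient containing every countably based profinite group. In particular, every finite group is a quotient of a finite-index subgroup of $B_g(n,m)$. One can take $n=25$ for simple curves, and $n\le 675\,m^{\log_2 3}$ for $m\ge1$.

## 1. Introduction

Let $S_g$ be the closed oriented surface of genus $g\ge 2$, and let $\pi_g=\pi_1(S_g,*)$. Let $\mathcal S_m\subset\pi_g$ be the set of elements freely homotopic to a generic closed curve with at most $m$ double points. Put
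$$N_n=\langle \gamma^n:\gamma\in\mathcal S_m\rangle,\qquad B_g(n,m)=\pi_g/N_n .$$
The subgroup $N_n$ is characteristic. We write $\widehat B_g(n,m)$ for the profinite completion. Zelmanov [Ze] asked whether such completions are virtually solvable.

### Previous results

Koberda and Santharoubane [KS] used quantum representations to construct infinite linear quotients of groups $B_g(n,0)$. Funar and Lochak then answered Zelmanov's question.

**Theorem ([FL, Theorem 1.1]).** *Let $g\geq 2$ and let $p\equiv3 \pmod 4$ be a sufficiently large prime. For every $m$ there is a $d$ such that $\widehat B_g(dp,m)$ is not virtually prosolvable.*

They remark that large primes $p\equiv 1\pmod 4$ also work. The number $d$ is the degree of a cover obtained from Scott's theorem. It depends on $g$ and $m$ and is not estimated. For simple curves $d=1$. (That case is labelled $m=1$ in [FL]; here it is $m=0$.)

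There are two main later developments, both for simple curves.

- Detcherry, Godfard and Santharoubane [DGS] proved density and surjectivity theorems for the $SO(3)$ quantum representations at every prime level $p\ge5$, for $g\ge3$, with density also in most cases for $g=2$. These yield simple quotients of $B_g(p,0)$ of types $\mathrm{PSL}$ and $\mathrm{PSU}$.
- Coulon, Sisto and Wilton [CSW] proved that $B_g(n,0)$ is acylindrically hyperbolic for sufficiently divisible $n$. Using [MP2, Kl], they also showed that it then has positive virtual first Betti number.

For fixed $g,n,m$, the finite simple groups produced in these works have bounded rank. To my knowledge, it was not known for any $g$ and $n$ whether $B_g(n,0)$ involves every finite group.

### New results

Call a profinite group **universal** if it has a continuous quotient in which every countably based profinite group embeds. This is a profinite form of SQ-universality. Call an integer **good** if it is at least $5$ and different from $6$.

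**Theorem A.** *For each $m\ge0$ there is an integer $a_0(m)$, with $a_0(0)=1$, such that the following holds. Let $g\ge2$, let $b$ and $c$ be good integers, and suppose that*
$$a\ge a_0(m),\quad\text{or}\quad a\text{ is a product of }j\text{ integers}\ge3\text{ with }2^j>4m. \tag{$*$}$$
*Then:*

1. *$\widehat B_g(ab,m)$ is not virtually prosolvable.*
2. *$\widehat B_g(abc,m)$ is universal. More precisely, one of its quotients has a closed normal subgroup that is a Cartesian product of nonabelian finite simple groups, including Chevalley groups of unbounded rank.*

Both conclusions pass to any group that maps onto the group in question. So they hold for all multiples of these exponents, and for the groups $B(\pi_g,n,M)$ of [FL] with $M\subset\mathcal S_m$.

Part 2 is the main result. Part 1 replaces the prime $p$ of [FL] by any good integer, and replaces "some $d$" by every sufficiently large $d$, uniformly in the genus.

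**Corollary B.** *Fix $m\geq 0$.*

1. *There is a set of integers $n$ of natural density one such that $\widehat B_g(n,m)$ is universal for every $g\ge2$. For these $n$, every finite group is a quotient of a finite-index subgroup of $B_g(n,m)$, and $\widehat B_g(n,m)$ contains free profinite groups of every finite rank.*
2. *For $m\ge1$ this set contains $25\cdot3^{\lfloor\log_2m\rfloor+3}\le675\,m^{\log_23}$. For $m=0$ it contains $25$, and every $n>54$ that is not of the form $ep$ with $p$ prime and $e\in\{1,2,3,4,6\}$.*
3. *For every sufficiently large $n$ not of this form, and every $g\geq 2$, the group $\widehat B_g(n,m)$ is not virtually prosolvable. For $m=0$ this holds for every $n\notin\{1,2,3,4,6\}$.*

Masbaum and Reid [MR] proved that mapping class groups involve every finite group, by letting the level of the quantum representation tend to infinity (see also [Fu]). For surfaces with a marked point, we obtain this with the orders of all Dehn twists bounded.

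**Corollary C.** *Let $g\ge 2$ and let $n$ be a product of two good integers. The quotient of $\mathrm{Mod}(S_g,*)$ by the $n$-th powers of all Dehn twists has universal profinite completion.*

We do not decide universality for prime $n$, or virtual prosolvability when $m\ge1$ and $n=ep$ as above. Nor do we find one exponent that works for all $m$.

### Method

The three factors of the exponent play different roles.

- The factor $a$ gives a finite cover in which all the curves become simple.
- The factor $b$ gives an infinite tower of further covers in which these curves still close up after bounded time.
- The factor $c$ is the level of a quantum representation on each surface of the tower.

Thus the level stays fixed while the genus grows. A locality property of quantum representations (Lemma 3.2) lets us collect the resulting simple groups in one Cartesian product.

Restricting quantum representations to surface groups is the idea of [KS]. Combining quantum representations with strong approximation goes back to [Fu, MR]. The reduction to simple curves by a finite cover is from [FL].

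## 2. Preliminaries

A *surface group* is the fundamental group of a closed connected oriented surface of genus at least $2$. An element is *simple* if it is freely homotopic to an essential simple closed curve. Automorphisms preserve simple elements, by the Dehn–Nielsen–Baer theorem [FM]. Each component of the preimage of a simple closed curve in a finite cover is again simple. Hence:

**(E)** If $\Lambda'$ has finite index in a surface group $\Lambda$, if $\delta\in\Lambda$ is simple, and if $\delta^b\in\Lambda'$, then $\delta^b$ is a power of a simple element of $\Lambda'$.

For an irreducible root system $\Phi$, let $\mathbf G_\Phi$ be the simply connected Chevalley group. For a prime $p\ge5$, let $G_\Phi(p)$ be the quotient of $\mathbf G_\Phi(\mathbb F_p)$ by its centre. It is a nonabelian finite simple group. We use strong approximation in the following standard form.

**Strong approximation** ([We]; see also [No]). *Let $\Gamma\le\mathbf G_\Phi(\overline{\mathbb Q})$ be finitely generated and Zariski dense. There is a number field $k$ with $\Gamma\le\mathbf G_\Phi(k)$ such that, for all but finitely many primes of $k$ of residue degree one, the reduction map $\Gamma\to\mathbf G_\Phi(\mathbb F_p)$ is defined and onto.*

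There are infinitely many primes of residue degree one. For them, no hypothesis on the trace field is needed.

Given $\rho:\Gamma\to\mathrm{PGL}_N(\overline{\mathbb Q})$, write $\Gamma^\circ$ for the preimage of the identity component of the Zariski closure of $\rho(\Gamma)$. It is a normal subgroup of finite index containing $\ker\rho$.

**Lemma 2.1.** *Let $\Gamma$ be finitely generated, let $\rho$ be as above, and let $\Delta\le\Gamma^\circ$. Suppose that the Zariski closure of $\rho(\Delta)$ has $\mathrm{PGL}_d$ as an algebraic quotient, where $d\ge2$. Then there is an irreducible root system $\Phi$ of rank at least $d-1$ such that, for infinitely many primes $p$, there is an epimorphism*
$$f:\Gamma^\circ\to G_\Phi(p)\quad\text{with}\quad f(\ker\rho)=1\quad\text{and}\quad f(\Delta)\ne1 .$$

*Proof.* Let $\mathbf D\le\mathbf G$ be the Zariski closures of $\rho(\Delta)$ and $\rho(\Gamma^\circ)$. The group $\mathbf G$ is connected. By Levi's theorem, $\operatorname{Lie}\mathbf D$ contains a copy of $\mathfrak{sl}_d$.

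The quotient of $\mathbf G$ by its largest solvable normal subgroup is a product of adjoint simple groups. Our copy of $\mathfrak{sl}_d$ injects into the Lie algebra of one factor $\mathbf H$. The root system $\Phi$ of $\mathbf H$ therefore has rank at least $d-1$. Moreover, some $w\in\Delta$ has nontrivial image in $\mathbf H$.

Let $\Gamma_1$ be the image of $\Gamma^\circ$ in $\mathbf H$, and let $\widetilde\Gamma_1$ be its preimage in $\mathbf G_\Phi(\overline{\mathbb Q})$. This group is finitely generated and Zariski dense. Strong approximation gives epimorphisms $\widetilde\Gamma_1\to G_\Phi(p)$ for infinitely many $p$. They kill the centre of $\widetilde\Gamma_1$, so they factor through $\Gamma_1$. This defines $f$.

A lift of the image of $w$ is not central in $\mathbf G_\Phi$, so it fails to commute with some element of $\widetilde\Gamma_1$. This remains true modulo all but finitely many primes. For those primes, $f(w)\ne1$. ∎

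## 3. Quantum representations at a fixed level

Fix $r\ge5$. We use the Reshetikhin–Turaev modular functor of $SU(2)$ at level $r-2$, which is defined over $\overline{\mathbb Q}$; see [Tu, BK]. Its simple objects $X_u$ are self-dual and are indexed by the *colours* $u\in\{0,\dots,r-2\}$. Their twists are
$$\theta_u=\zeta^{u(u+2)},\qquad \zeta=\exp\left(2\pi\sqrt{-1}/4r\right).$$
The object $X_w$ occurs in $X_u\otimes X_v$ exactly when
$$u+v+w\text{ is even},\qquad |u-v|\le w\le u+v,\qquad u+v+w\le2r-4,$$
and it then has multiplicity one.

The functor assigns a finite-dimensional vector space $V$ to each compact oriented surface with coloured boundary circles and coloured marked points. We need the following standard properties.

**(Q1)** A sphere with holes or points coloured $u_1,\dots,u_k$ has the space $\operatorname{Hom}(X_0,X_{u_1}\otimes\dots\otimes X_{u_k})$. A boundary circle may be replaced by a marked point of the same colour. A point coloured $0$ may be erased.

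**(Q2)** Cutting along disjoint simple closed curves decomposes $V$ as the direct sum, over all colourings of the curves, of the tensor products of the spaces of the pieces. This is compatible with further cutting. In particular, a surface whose colours are all $0$ has a nonzero space.

For a simple closed curve $\delta$, let $\tau_\delta$ be the operator equal to $\theta_u$ on the summand where $\delta$ has colour $u$. If $\delta$ lies in one piece of a decomposition, then $\tau_\delta$ acts by the corresponding operator on that tensor factor and by the identity on the others.

**(Q3)** Colour-preserving mapping classes act projectively on $V$, and the Dehn twist $T_\delta$ acts by $\tau_\delta$. For a sphere with $2t$ points coloured $1$ and one point coloured $2$, the resulting action of the braid group on $2t$ strands is projectively the irreducible Jones representation with diagram $[t+1,t-1]$ at $q=e^{\pm2\pi\sqrt{-1}/r}$.

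We also use the density theorem of Freedman, Larsen and Wang.

**Theorem ([FLW, Theorem 0.1]).** *Let $r\ge5$ with $r\ne6,10$, and let $k\ge3$. In each irreducible summand of the unitary Jones representation of the $k$-strand braid group at $q=e^{\pm2\pi\sqrt{-1}/r}$, the closure of the image contains the special unitary group.*

Let $\Sigma$ be a closed surface of genus at least $2$, with base point $*$ coloured $2$. Its space $V(\Sigma)$ is nonzero, as the proof of Lemma 3.2 will show. By the Birman exact sequence [FM], $\pi_1(\Sigma,*)$ is a normal subgroup of $\mathrm{Mod}(\Sigma,*)$. A simple based loop $\gamma$ corresponds to $T_{\gamma_+}T_{\gamma_-}^{-1}$, where $\gamma_\pm$ are the boundary curves of an annular neighbourhood of $\gamma$. By restriction we obtain
$$\rho_{\Sigma,r}:\pi_1(\Sigma,*)\longrightarrow\mathrm{PGL}(V(\Sigma)).$$

**Lemma 3.1** (compare [KS]). *If $\gamma$ is simple, then $\rho_{\Sigma,r}(\gamma)^r=1$.*

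*Proof.* After conjugation, $\gamma$ is a simple based loop. Cut along $\gamma_+$ and $\gamma_-$, and colour them $u$ and $v$. The annulus between them contains the point coloured $2$, so the summand vanishes unless $u-v\in\{0,\pm2\}$. On this summand, $\tau_{\gamma_+}\tau_{\gamma_-}^{-1}$ is the scalar $\theta_u/\theta_v$. Finally, $\theta_{v+2}/\theta_v=\zeta^{4(v+2)}$ is an $r$-th root of unity. ∎

The point of the next lemma is that $\Delta$ does not depend on the ambient surface.

**Lemma 3.2 (locality).** *Let $r\ne10$ be good and let $t\ge2$. Let $Y$ be a compact oriented surface of genus $t$ with one boundary circle and an interior base point $*$. There are a subgroup $\Delta\le\pi_1(Y,*)$ and an integer $d\ge2^{t-1}$ with the following property. For every orientation-preserving embedding of $Y$ in a closed connected surface $\Sigma$, the Zariski closure of $\rho_{\Sigma,r}(\Delta)$ is connected and has $\mathrm{PGL}_d$ as an algebraic quotient.*

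*Proof.* **Definition of $\Delta$.** Remove from $Y$ one open annulus in each handle, away from $*$. This leaves a connected planar surface $P$ with $2t+1$ boundary circles. Choose a free basis of $\pi_1(P,*)$ consisting of simple loops.

For each colouring $\mathbf u$ of $\partial P$, let $V_{\mathbf u}$ be the space of $P$, with $*$ coloured $2$. Define a homomorphism
$$\sigma:\pi_1(P,*)\longrightarrow\mathbf A=\prod_{\mathbf u}\mathrm{GL}(V_{\mathbf u})$$
by sending each basis element $\gamma$ to $\tau_{\gamma_+}\tau_{\gamma_-}^{-1}$ in every factor. Let $\mathbf D$ be the identity component of the Zariski closure of the image of $\sigma$. Let $\Delta$ be the image of $\sigma^{-1}(\mathbf D)$ in $\pi_1(Y,*)$.

**Connectedness.** Suppose $Y\subset\Sigma$. By (Q2),
$$V(\Sigma)=\bigoplus_{\mathbf u}V_{\mathbf u}\otimes W_{\mathbf u},$$
where $W_{\mathbf u}$ is the space of the complement of $P$. This decomposition gives an algebraic homomorphism $\iota:\mathbf A\to\mathrm{PGL}(V(\Sigma))$.

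By (Q3), the maps $\rho_{\Sigma,r}$ and $\iota\circ\sigma$ agree on the basis, and hence on $\pi_1(P,*)$. The Zariski closure of $\rho_{\Sigma,r}(\Delta)$ is therefore $\iota(\mathbf D)$, which is connected.

**The quotient $\mathrm{PGL}_d$.** Let $\mathbf u_0$ give colour $0$ to $\partial Y$ and colour $1$ to the other $2t$ circles. The complement of $P$ consists of $t$ annuli coloured $(1,1)$ and one surface with boundary colour $0$. Thus $W_{\mathbf u_0}\ne0$. Also
$$V_{\mathbf u_0}\cong\operatorname{Hom}(X_2,X_1^{\otimes2t}).$$
Its dimension $d$ is the number of walks from $0$ to $2$ in $\{0,\dots,r-2\}$ with $2t$ steps equal to $\pm1$. Those staying in $\{0,1,2\}$ already give $d\ge2^{t-1}$.

Restriction to the summand $V_{\mathbf u_0}\otimes W_{\mathbf u_0}$ gives a homomorphism $\iota(\mathbf A)\to\mathrm{PGL}(V_{\mathbf u_0})=\mathrm{PGL}_d$. Since $\mathrm{PGL}_d$ is connected, it suffices to prove that $\pi_1(P,*)$ has Zariski dense image in it.

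By (Q1), $V_{\mathbf u_0}$ is the space of a sphere with $2t$ points coloured $1$ and the point $*$ coloured $2$. By (Q3) and [FLW], the colour-preserving mapping class group of this sphere has Zariski dense image in $\mathrm{PGL}_d$. The group $\pi_1(P,*)$ maps onto the normal subgroup obtained by pushing $*$. Since $\mathrm{PGL}_d$ is simple, it is enough to show that this normal subgroup acts nontrivially.

Push $*$ around one point coloured $1$. Up to a scalar and inversion, this acts by $\tau_\delta$, where $\delta$ encloses that point and $*$. Both $X_1$ and $X_3$ occur in $X_1\otimes X_2$ and in $X_1^{\otimes(2t-1)}$. So $\tau_\delta$ has both $\theta_1$ and $\theta_3$ as eigenvalues. Their ratio is $\zeta^{12}\ne1$, so $\tau_\delta$ is not a scalar. ∎

## 4. Making curves simple in a cover of prescribed exponent

**Proposition 4.1.** *For each $m\geq 0$ there is an integer $a_0(m)$, with $a_0(0)=1$, such that the following holds. If $g\geq 2$ and $a$ satisfies $(*)$, then $\pi_g$ has a characteristic subgroup $\Lambda$ of finite index such that, for every $\gamma\in\mathcal S_m$, the element $\gamma^a$ is a power of a simple element of $\Lambda$.*

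For $m=0$, take $\Lambda=\pi_g$. For the rest of this section assume $m\ge1$.

A *diagram* is a generic immersion $\kappa:\mathbb R/\mathbb Z\to S_g$ with at most $m$ double points. Each double point splits $\kappa$ into two loops $\alpha,\beta$ based there. We call an element of $\pi_g$ a *crossing commutator* if it is freely homotopic to $[\alpha,\beta]$ for some double point of some diagram.

**Lemma 4.2.** *Let $\Lambda\trianglelefteq\pi_g$ have finite index, with quotient of exponent dividing $a$. Suppose that $\Lambda$ contains no nontrivial crossing commutator. Then $\gamma^a$ is a power of a simple element of $\Lambda$ for every $\gamma\in\mathcal S_m$.*

*Proof.* We may assume $\gamma\neq1$. Fix a hyperbolic metric, and let $A\subset\mathbb H^2$ be the axis of $\gamma$. Choose a diagram $\kappa$ for $\gamma$ and a lift $\tilde\kappa:\mathbb R\to\mathbb H^2$ with $\tilde\kappa(s+1)=\gamma\tilde\kappa(s)$. This lift has the same endpoints at infinity as $A$.

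Suppose that $\lambda A$ crosses $A$ for some $\lambda\in\Lambda$. The endpoints of $\tilde\kappa$ and $\lambda\tilde\kappa$ are linked, so these paths meet. For a suitable $\mu=\lambda\gamma^k$ we then have
$$\tilde\kappa(s)=\mu\tilde\kappa(s'),\qquad s'\le s<s'+1 .$$
Since $\mu A=\lambda A\ne A$, the element $\mu$ does not commute with $\gamma$. In particular $\mu\ne1$, so $s\ne s'$, and $\kappa(s)=\kappa(s')$ is a double point.

The two loops at this point represent $\mu$ and $\mu^{-1}\gamma$. Their commutator is nontrivial. It lies in $\Lambda$, because $\mu\equiv\gamma^k\pmod\Lambda$. This is a contradiction.

Hence $A$ projects to a simple closed geodesic in $\Lambda\backslash\mathbb H^2$. Its stabilizer in $\Lambda$ is generated by a simple element and contains $\gamma^a$. ∎

For a finitely generated group $\Gamma$ and a finite group $H$, let $\Gamma[H]$ be the intersection of the kernels of all homomorphisms $\Gamma\to H$. It is characteristic and has finite index. The exponent of $\Gamma/\Gamma[H]$ divides that of $H$.

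The first step of the next proof is well known; see [Pi, MP1]. The second is a variant of the iterated-cover arguments of [MP1].

**Lemma 4.3.** *Let $a=a_1\cdots a_j$, where each $a_i\ge3$ and $2^j>4m$. Then some characteristic subgroup of $\pi_g$ satisfies the hypotheses of Lemma 4.2.*

*Proof.* Each $a_i$ is divisible by $4$ or by an odd prime. So there is a nonabelian finite group $H_i$ of exponent dividing $a_i$: take the quaternion group or a Heisenberg group. Set $K_0=\pi_g$ and $K_i=K_{i-1}[H_i]$. Then $K_j$ is characteristic of finite index, and $\pi_g/K_j$ has exponent dividing $a$.

**No simple element of $K_{i-1}$ lies in $K_i$.** In a suitable standard generating set $x_1,y_1,\dots,x_h,y_h$ of $K_{i-1}$, such an element is either $x_1$ or $[x_1,y_1]\cdots[x_k,y_k]$ with $1\le k<h$. Choose noncommuting $u,v\in H_i$. Send
$$(x_1,y_1,x_h,y_h)\longmapsto(u,v,v,u),$$
and send the other generators to $1$. This defines a homomorphism to $H_i$ under which the element survives.

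**Lengths double at each step.** Fix a diagram with at least one double point. Its image is a graph $\Theta$ whose vertices are the double points and which has at most $2m$ edges. Let $\Theta_i$ be the preimage of $\Theta$ in the cover corresponding to $K_i$. Call a closed edge path in $\Theta_i$ *essential* if it is not null-homotopic in that covering surface. Let $s_i$ be the least length of an essential closed edge path, or $\infty$ if there is none. We claim that
$$s_i\ge2s_{i-1}.$$

Let $w$ be a shortest essential closed path in $\Theta_i$. Viewed cyclically, $w$ repeats no vertex. Otherwise it would split into two shorter closed paths, one of which would be essential.

The projection $\bar w$ of $w$ to $\Theta_{i-1}$ is essential and represents an element of $K_i$. By the first step, it is not a simple closed curve. So it repeats a vertex, and splits there into two closed paths of positive length. Neither is null-homotopic, because its lift would close up and give a repeated vertex of $w$. Each therefore has length at least $s_{i-1}$. This proves the claim.

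It follows that $s_j\ge2^j>4m$. A crossing commutator of the diagram is represented by a closed edge path of length at most $4m$. If it were nontrivial and belonged to $K_j$, this path would lift to an essential closed path in $\Theta_j$, which is impossible. So $\Lambda=K_j$ works. ∎

**Lemma 4.4.** *There is an integer $p_0(m)$ such that, for every prime $p\ge p_0(m)$ and every $g\geq 2$, some characteristic subgroup of $\pi_g$ satisfies the hypotheses of Lemma 4.2 with $a=p$.*

*Proof.* Let $w$ be a nontrivial crossing commutator of a diagram $\kappa$. Let $U$ be a regular neighbourhood of the image of $\kappa$. In each component of $S_g\setminus U$ of genus greater than one, collapse all handles but one. This gives a closed oriented surface $S'\supset U$ and a map $S_g\to S'$ that is the identity on $U$.

Up to homeomorphism, there are finitely many possible pairs $(U,\kappa)$ for the given $m$. Every component of $S'\setminus U$ has genus at most one. So the pairs $(S',\kappa)$ belong to a finite list that does not depend on $g$.

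Let $U^+$ be the union of $U$ with the complementary discs. This is the same surface in $S_g$ and in $S'$. The commutator loop representing $w$ is nontrivial in $\pi_1(U^+)$, so $U^+$ is not a disc. No component of $S'\setminus U^+$ is a disc. Hence $\pi_1(U^+)\to\pi_1(S')$ is injective, and $w$ has nontrivial image in $\pi_1(S')$. As this image is a commutator, $S'$ has genus at least $2$.

Surface groups are residually free [Ba]. By Magnus's theorem, each nontrivial element of a free group survives in some group $\mathrm{UT}_k(\mathbb Z)$ of upper unitriangular matrices. Apply this to the finitely many commutators in our list. We obtain $k$ and $p_0\ge k$, depending only on $m$, such that every nontrivial crossing commutator of every $\pi_g$ survives under some homomorphism to $\mathrm{UT}_k(\mathbb F_p)$, for each prime $p\ge p_0$.

Since $p\ge k$, the group $\mathrm{UT}_k(\mathbb F_p)$ has exponent $p$. Take $\Lambda=\pi_g[\mathrm{UT}_k(\mathbb F_p)]$. ∎

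*Proof of Proposition 4.1.* The second alternative in $(*)$ is covered by Lemmas 4.2 and 4.3.

For the first, choose $j$ with $2^j>4m$ and put $a_0(m)=p_0(m)^{2j}$. Let $a\ge a_0(m)$. If $a$ has a prime factor $p\ge p_0(m)$, use Lemmas 4.2 and 4.4. Otherwise $a$ has at least $2j$ prime factors, counted with multiplicity. It is then a product of $j$ integers $\ge4$, and the second alternative applies. ∎

## 5. Proof of Theorem A

The conclusions pass to multiples of the exponent. So if $b$ or $c$ equals $10$, we may replace it by $5$. Thus Lemma 3.2 applies with $r=b$ and with $r=c$.

Let $\Lambda\le\pi_g$ be given by Proposition 4.1, and let $\Sigma\to S_g$ be the corresponding based cover. Put
$$K=\langle\delta^b:\delta\text{ simple in }\Lambda\rangle .$$
This subgroup is characteristic in $\Lambda$, and $N_{ab}\le K$.

### Part 1

By Lemma 3.1, $K\le\ker\rho_{\Sigma,b}$. Apply Lemma 3.2 with $t=2$ to a subsurface of $\Sigma$. The resulting subgroup $\Delta$ has connected Zariski closure under $\rho_{\Sigma,b}$, so it lies in $\Lambda^\circ$. By Lemma 2.1,
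$$\Lambda^\circ/K\text{ maps onto nonabelian finite simple groups of unbounded order.}\tag{1}$$

These groups are quotients of a finite-index subgroup of $B_g(ab,m)$, and hence of an open subgroup of $\widehat B_g(ab,m)$. If a profinite group has an open normal prosolvable subgroup of index $k$, then every nonabelian finite simple continuous quotient of an open subgroup has order at most $k$. So $\widehat B_g(ab,m)$ is not virtually prosolvable. ∎

### Part 2

Put $n=abc$ and $B=B_g(n,m)$.

**Step 1: a tower of covers and a normal subgroup.** For $i\ge1$, let $\Lambda_i$ be the intersection of all subgroups of $\Lambda$ that contain $K$ and have index at most $i$. These subgroups form a descending chain. Each has finite index and is characteristic in $\Lambda$, hence in $\pi_g$. By (1), their indices tend to infinity.

Put $\Lambda_\infty=\bigcap_i\Lambda_i$. Let $\Sigma_i$ and $\Sigma_\infty$ be the corresponding based covers of $\Sigma$. For finite $i$, define $\Lambda_i^\circ$ using the representation
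$$\rho_i=\rho_{\Sigma_i,c}:\Lambda_i\longrightarrow\mathrm{PGL}(V(\Sigma_i)).$$
Set
$$L=\bigcap_{i\ge1}\Lambda_i^\circ .$$

Let $\gamma\in\mathcal S_m$. Then $\gamma^a$ is a power of a simple element $\delta\in\Lambda$, and $\delta^b\in K\le\Lambda_i$. By (E), $\gamma^{ab}$ is a power of a simple element of $\Lambda_i$. By Lemma 3.1, $\rho_i(\gamma^{abc})=1$. Therefore
$$N_n\le\ker\rho_i\ \text{ for every }i,\qquad\text{and so}\qquad N_n\le L.\tag{2}$$

An orientation-preserving automorphism $\varphi$ of $\pi_g$ restricts to an orientation-preserving automorphism of $\Lambda_i$. This restriction is induced by an element of $\mathrm{Mod}(\Sigma_i,*)$. Since $\rho_i$ extends to that mapping class group, $\rho_i\circ\varphi$ is conjugate to $\rho_i$. Hence $\varphi(\Lambda_i^\circ)=\Lambda_i^\circ$. Thus $L$ is invariant under $\mathrm{Aut}^+(\pi_g)$. In particular it is normal in $\pi_g$.

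**Step 2: $\Sigma_\infty$ has infinite genus.** Choose oriented simple closed curves $\alpha,\beta$ on $\Sigma$ that cross exactly once. Since $K\le\Lambda_\infty$, all components of their preimages in $\Sigma_\infty$ are closed curves. Choose components $\tilde\alpha,\tilde\beta$ that meet. All their crossings have the same sign, so their algebraic intersection number is nonzero.

The deck group $\Lambda/\Lambda_\infty$ is infinite and acts properly discontinuously. So for each $t$ there are $t$ pairwise disjoint translates of $\tilde\alpha\cup\tilde\beta$. A compact connected subsurface containing these translates and the base point has an intersection form of rank at least $2t$. Its genus is therefore at least $t$.

Consequently, for every $t\ge2$, the surface $\Sigma_\infty$ contains a compact subsurface $Y$ of genus $t$, with one boundary circle and with the base point in its interior.

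**Step 3: $L$ maps onto simple groups of unbounded rank.** Fix $t$ and $Y$ as above. Only finitely many nontrivial deck transformations move $Y$ to a set meeting $Y$. For large $i$, none of them belongs to $\Lambda_i/\Lambda_\infty$. So there is an $i_0$ such that $Y$ embeds in $\Sigma_i$ for every $i\ge i_0$.

Take the subgroup of $\pi_1(Y,*)$ given by Lemma 3.2 with $r=c$, and let $\Delta$ be its image in $\Lambda_\infty$. For every $i\ge i_0$, the Zariski closure of $\rho_i(\Delta)$ is connected, so $\Delta\le\Lambda_i^\circ$. It follows that
$$\Delta\cap L=\Delta\cap\bigcap_{i<i_0}\Lambda_i^\circ$$
has finite index in $\Delta$.

By connectedness, $\rho_{i_0}(\Delta\cap L)$ and $\rho_{i_0}(\Delta)$ have the same Zariski closure. That closure has a quotient $\mathrm{PGL}_d$ with $d\ge2^{t-1}$. Apply Lemma 2.1 to $\rho_{i_0}$ and $\Delta\cap L$. Using (2), we obtain an epimorphism
$$f_t:\Lambda_{i_0}^\circ/N_n\longrightarrow G_t=G_{\Phi_t}(p_t),\qquad \operatorname{rank}\Phi_t\ge2^{t-1}-1,\quad p_t\geq 5,$$
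which is nontrivial on $L/N_n$. Since $L$ is normal and $G_t$ is simple, $f_t(L/N_n)=G_t$. Infinitely many primes $p_t$ are available for each $t$, so we may take the groups $G_t$ pairwise nonisomorphic.

**Step 4: the Cartesian product.** Let $\overline L$ be the closure of the image of $L$ in $\widehat B$. It is a closed normal subgroup. The domain of $f_t$ has finite index in $B$, so $f_t$ induces a continuous epimorphism $\overline L\to G_t$.

Let $\mathcal M$ be the set of open normal subgroups of $\overline L$ with nonabelian simple quotient, and let $R$ be their intersection. The subgroup $R$ is invariant under all continuous automorphisms of $\overline L$. In particular it is normal in $\widehat B$. The map
$$\overline L/R\longrightarrow\Pi=\prod_{M\in\mathcal M}\overline L/M$$
is injective. It maps onto each finite subproduct, because the factors are nonabelian simple and the kernels are distinct (Hall's lemma). By compactness it is an isomorphism.

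Thus $\Pi$ is a closed normal subgroup of $\widehat B/R$, and every $G_t$ is one of its factors.

A simple Chevalley group of rank $l\ge9$ over $\mathbb F_p$ is classical. It contains a central quotient of $\mathrm{SL}_l(\mathbb F_p)$, and hence contains the alternating group of degree $l$. So any given finite group embeds in $G_t$ for all large $t$.

A countably based profinite group embeds in a countable product $\prod_kF_k$ of finite groups. Choose distinct indices $t_k$ such that $F_k$ embeds in $G_{t_k}$. Then $\prod_kF_k$ embeds in $\Pi$. This proves that $\widehat B$ is universal. ∎

## 6. Proofs of the corollaries

*Proof of Corollary B.* Consider the set of all products $abc$ allowed by Theorem A.

(1) The integers with at least three prime factors $\ge5$ have density one. Let $n\ge a_0(m)^3$ be such an integer. Choose three such prime factors, let $b,c$ be the two smallest, and put $a=n/(bc)$. Then $a\ge b,c$, so $a\ge n^{1/3}\ge a_0(m)$. Theorem A(2) applies.

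Let $G$ be a quotient witnessing universality. A finite group $F$ embeds in $G$, and some open normal subgroup of $G$ meets $F$ trivially. So $F$ embeds in a finite quotient of $B_g(n,m)$. Its preimage is a finite-index subgroup mapping onto $F$.

A free profinite group of finite rank also embeds in $G$. Lifting its free generators lifts this embedding to $\widehat B_g(n,m)$.

(2) For $m\ge1$, take $b=c=5$ and $a=3^j$ with $j=\lfloor\log_2m\rfloor+3$.

For $m=0$, take $a=1$, so that any product of two good integers is allowed. Let $n>54$ not be of the form $ep$. If $n$ has a prime factor $p\ge5$, then $p$ and $n/p$ are both good. Otherwise $n$ is divisible by $8$ or $9$, and the complementary factor exceeds $6$.

(3) Suppose that $n>54$, that $n\ge a_0(m)^2$, and that $n$ is not of the form $ep$. As just shown, $n=ab$ with $a\ge b$ both good. Then $a\ge a_0(m)$, and Theorem A(1) applies. For $m=0$, take $a=1$ and $b=n$. ∎

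*Proof of Corollary C.* As before, we may assume $n=bc$ with $b,c\ne10$. Use the notation of Section 5 with $m=0$ and $a=1$. Let $\Gamma$ be the quotient of $\mathrm{Mod}(S_g,*)=\mathrm{Aut}^+(\pi_g)$ in the statement.

The automorphism $T_\delta^n$ changes a based loop by inserting conjugates of $\delta^{\pm n}$. It therefore acts trivially on $B=B_g(n,0)$, so $\Gamma$ acts on $\widehat B$. By Steps 1 and 4, this action preserves $\overline L$ and $R$.

The profinite group $G=\widehat B/R$ is topologically finitely generated, so $\mathrm{Aut}(G)$ is profinite. We obtain a continuous homomorphism $\widehat\Gamma\to\mathrm{Aut}(G)$. Its image is closed and contains all conjugations by elements of $\pi_g$, so it contains $\mathrm{Inn}(G)$. Since $\Pi$ has trivial centre, it embeds in $\mathrm{Inn}(G)$. Hence $\widehat\Gamma$ is universal. ∎

## References

- [Ba] G. Baumslag, *On generalised free products*, Math. Z. 78 (1962).
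- [BK] B. Bakalov and A. Kirillov, Jr., *Lectures on tensor categories and modular functors*, Amer. Math. Soc., 2001.
- [CSW] R. Coulon, A. Sisto and H. Wilton, *Power quotients of surface groups and mapping class groups*, arXiv:2507.13701.
- [DGS] R. Detcherry, P. Godfard and R. Santharoubane, *On the density and surjectivity of SO(3)-Witten–Reshetikhin–Turaev quantum representations*, arXiv:2607.09633.
- [FL] L. Funar and P. Lochak, *Profinite completions of Burnside-type quotients of surface groups*, Comm. Math. Phys. 360 (2018); arXiv:1702.07866.
- [FLW] M. Freedman, M. Larsen and Z. Wang, *The two-eigenvalue problem and density of Jones representation of braid groups*, Comm. Math. Phys. 228 (2002); arXiv:math/0103200.
- [FM] B. Farb and D. Margalit, *A primer on mapping class groups*, Princeton Univ. Press, 2012.
- [Fu] L. Funar, *Zariski density and finite quotients of mapping class groups*, Int. Math. Res. Not. (2013).
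- [Kl] A. Klukowski, *Simple closed curves, non-kernel homology and Magnus embedding*, J. Topol. (2025).
- [KS] T. Koberda and R. Santharoubane, *Quotients of surface groups and homology of finite covers via quantum representations*, Invent. Math. 206 (2016).
- [MP1] J. Malestein and A. Putman, *On the self-intersections of curves deep in the lower central series of a surface group*, Geom. Dedicata 149 (2010).
- [MP2] J. Malestein and A. Putman, *Simple closed curves, finite covers of surfaces, and power subgroups of $\mathrm{Out}(F_n)$*, Duke Math. J. 168 (2019).
- [MR] G. Masbaum and A. Reid, *All finite groups are involved in the mapping class group*, Geom. Topol. 16 (2012).
- [No] M. Nori, *On subgroups of $\mathrm{GL}_n(\mathbb F_p)$*, Invent. Math. 88 (1987).
- [Pi] M. Pikaart, *Large characteristic subgroups of surface groups not containing any simple loops*, arXiv:math/0005093.
- [Tu] V. Turaev, *Quantum invariants of knots and 3-manifolds*, de Gruyter, 1994.
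- [We] B. Weisfeiler, *Strong approximation for Zariski-dense subgroups of semi-simple algebraic groups*, Ann. of Math. 120 (1984).
- [Ze] E. Zelmanov, *On some open problems related to the restricted Burnside problem*, Contemp. Math. 224 (1999).
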